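\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\newcommand\runin[1]{\vspace{6pt}\noindent\textbf{#1.}}
\newcommand\cA{\mathcal A}\newcommand\cB{\mathcal B}\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}\newcommand\cE{\mathcal E}\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}\newcommand\cP{\mathcal P}\newcommand\cT{\mathcal T}
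\newcommand\cW{\mathcal W}\newcommand\cX{\mathcal X}\newcommand\cY{\mathcal Y}
\newcommand\EE{\mathbb E}\newcommand\rB{\mathrm B}
\newcommand\id{\mathrm{id}}\newcommand\op{\mathrm{op}}\newcommand\ev{\mathrm{ev}}
\newcommand\Adj{\mathrm{Adj}}\newcommand\Mnd{\mathrm{Mnd}}
\newcommand\Map{\mathrm{Map}}\newcommand\Fun{\mathrm{Fun}}
\newcommand\Funlax{\mathrm{Fun}^{\mathrm{lax}}}
\newcommand\Funoplax{\mathrm{Fun}^{\mathrm{oplax}}}
\newcommand\Cat{\mathbf{Cat}}\newcommand\Alg{\mathbf{Alg}}
\newcommand\coAlg{\mathbf{coAlg}}\newcommand\BiAlg{\mathbf{BiAlg}}
\newcommand\coHopf{\mathbf{coHopf}}\newcommand\Ret{\mathbf{Ret}}
\newcommand\Mod{\mathbf{Mod}}\newcommand\Lad{\mathbf{Lad}}\newcommand\Rad{\mathbf{Rad}}

\title{How to build a higher Hopf algebra, uniquely}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson-Freyd and Reutter turn an adjunctible retract in an $(\infty,3)$-category into a coHopf algebra, and show that every coHopf algebra in a presentably braided monoidal category occurs. We extend their theorem to all dimensions and sharpen its converse to an equivalence of categories. For $p,q\geq1$, a suitably adjunctible retract yields a coHopf algebra with an $\EE_p$-multiplication and an $\EE_q$-comultiplication; for $p=q=1$ we need one adjoint fewer than they do. For every $\EE_{p+q}$-monoidal $(\infty,1)$-category $\cB$, with no limits or colimits assumed, we construct an $(\infty,p+q+1)$-category delooping $\cB$ in which such retracts are anti-equivalent to such coHopf algebras. We also prove that a retract with prescribed coHopf algebra can be freely adjoined to any higher category without changing its $(p+q)$-fold hom-categories.
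\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tannakian reconstruction passes from a monoidal category with a fibre functor to a Hopf algebra. Johnson-Freyd and Reutter \cite{JFR} recognized it as a construction on retracts. A \emph{retract} $R$ in a pointed higher category $(\cC,1)$ consists of morphisms $f:1\to X$ and $g:X\to1$ and an isomorphism $\alpha:\id_1\Rightarrow gf$. They call $R$ \emph{adjunctible} if $f$ is a left adjoint, $g$ is a right adjoint, and the mate $f^R\Rightarrow g$ of $\alpha$ is a right adjoint. Their main theorem has two halves. An adjunctible retract in an $(\infty,3)$-category $\cC$ determines a coHopf algebra in $\Omega^2\cC$, that is, a bialgebra whose coopposite has an antipode. Conversely, every coHopf algebra in a presentably braided monoidal $(\infty,1)$-category comes from some adjunctible retract.

We extend both halves to Hopf algebras with any finite amount of commutativity and cocommutativity, and we replace ``comes from some retract'' by an equivalence. Fix $p,q\geq1$ and put $n=p+q$. For an $\EE_n$-monoidal $(\infty,1)$-category $\cB$, the category of \emph{$(p,q)$-bialgebras} is
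\[\BiAlg_{p,q}(\cB):=\coAlg_{\EE_q}(\Alg_{\EE_p}(\cB)).\]
Let $\coHopf_{p,q}(\cB)$ be the full subcategory of those whose underlying bialgebra is coHopf.

A retract can be looped in two ways. If $f$ is a left adjoint, the unit of the adjunction and the mate of $\alpha$ give a retract $\id\Rightarrow f^Rf\Rightarrow gf\simeq\id$ in $\Omega\cC$. If $g$ is a right adjoint, they give a retract $\id\Rightarrow gg^L\Rightarrow gf\simeq\id$. Put $R_0=R$. As long as the adjoints exist, obtain $R_{k+1}$ from $R_k=(f_k,g_k,\alpha_k)$ in the first way if $k\neq q$ and in the second way if $k=q$.

\begin{definition}\label{def:adj}
The retract $R$ is \emph{$(p,q)$-adjunctible} if
\begin{enumerate}
\item[{[i]}] $f_k$ is a left adjoint for all $k<n$ with $k\neq q$;
\item[{[ii]}] the mate $f_{q-1}^R\Rightarrow g_{q-1}$ of $\alpha_{q-1}$ is a right adjoint.
\end{enumerate}
\end{definition}

As $g_q$ is a whiskering of the morphism in [ii], it is then a right adjoint, so $R_n$ is defined. For $p=q=1$ these are the conditions of \cite{JFR} with ``$g$ is a right adjoint'' deleted. Write $\Ret(\cC)$ for the $(\infty,1)$-category of retracts, with morphisms the maps $X\to X'$ under and over $1$. Write $\Ret_{p,q}(\cC)$ for the full subcategory of $(p,q)$-adjunctible ones.

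\begin{maintheorem}[Corollary~\ref{cor:A} and Proposition~\ref{prop:compare}]\label{thm:A}
Let $\cC$ be a pointed $(\infty,n+1)$-category. If $R$ is $(p,q)$-adjunctible, the middle object of $R_n$ is a coHopf $(p,q)$-bialgebra. This defines a functor
\[H:\Ret_{p,q}(\cC)^\op\longrightarrow\coHopf_{p,q}(\Omega^n\cC).\]
If $p=q=1$ and $g$ is a right adjoint, then $H(R)$ is the coHopf algebra of \cite{JFR}.
\end{maintheorem}

Our main result is the converse.

\begin{maintheorem}[Theorem~\ref{thm:equivalence}]\label{thm:B}
For every $\EE_n$-monoidal $(\infty,1)$-category $\cB$ there is a pointed $(\infty,n+1)$-category $\cT$ with $\Omega^n\cT\simeq\cB$ for which
\[H:\Ret_{p,q}(\cT)^\op\longrightarrow\coHopf_{p,q}(\cB)\]
is an equivalence. It is the restriction of an equivalence $\Ret(\cT)^\op\simeq\BiAlg_{p,q}(\cB)$. If $\cB$ is $\EE_{n+m}$-monoidal, where $m\leq\infty$, then $\cT$ is $\EE_m$-monoidal.
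\end{maintheorem}

Thus a single higher category realizes every coHopf algebra and every homomorphism, each with a contractible space of choices. In that category, condition [ii] is equivalent to the coHopf axiom.

One may instead prescribe the ambient category. By a \emph{$k$-fold hom} of $\cC$ we mean the higher category of $k$-morphisms between two parallel $(k-1)$-morphisms. The only $0$-fold hom is $\cC$, and $\Omega^k\cC$ is one of the $k$-fold homs.

\begin{maintheorem}[Theorem~\ref{thm:free} and Corollary~\ref{cor:walking}]\label{thm:C}
Let $\cC$ be a pointed $(\infty,\infty)$-category and $T$ a coHopf $(p,q)$-bialgebra in the $(\infty,1)$-category underlying $\Omega^n\cC$. Let $\cC\langle T\rangle$ be obtained by freely adjoining a $(p,q)$-adjunctible retract $R$ and an isomorphism $H(R)\simeq T$. Then $\cC\to\cC\langle T\rangle$ is an equivalence on $n$-fold homs. In particular, the $n$-fold loop category of the walking $(p,q)$-adjunctible retract is the free $\EE_n$-monoidal $(\infty,1)$-category on a coHopf $(p,q)$-bialgebra.
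\end{maintheorem}

The last sentence says that Theorem~\ref{thm:A} finds all the operations, relations and coherences which such a retract produces in $\Omega^n\cC$.

\begin{example}
For $n\geq3$ the homotopy category of $\cB$ is symmetric monoidal, and a $(p,q)$-bialgebra is commutative or cocommutative there. It is therefore coHopf exactly when it has an antipode. A $p$-fold loop space is an example for every $q$, and so is its chain complex. Theorem~\ref{thm:B} applies equally to categories such as finite sets or perfect complexes, which are not presentable.
\end{example}

\begin{remark}
For $p=q=1$ the deleted hypothesis can be restored without changing $\Omega^2$. So the converse half of the theorem of \cite{JFR} holds, with their definition, for arbitrary $\cB$ (Corollary~\ref{cor:twosided}); this is their Question~1.6. We prove the uniqueness in Theorem~\ref{thm:B} only for Definition~\ref{def:adj}. Note also that our morphisms of retracts are strong and unrestricted, and $H$ is contravariant in them. The functor of \cite{JFR} is covariant in certain oplax morphisms, which we do not consider.
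\end{remark}

\runin{Monads and Kleisli objects}
Each looping is an instance of the functor that sends a left adjoint to its monad. This functor is monoidal, so it carries along the structure built in earlier steps. It is an equivalence on Kleisli adjunctions. We build $\cT$ by delooping $\cB$ one step at a time and adding Kleisli objects, or at one step Eilenberg--Moore objects. In the result every retract is automatically of Kleisli or Eilenberg--Moore type, which gives uniqueness. For Theorem~\ref{thm:C} we compare a freely adjoined adjunction with the Kleisli adjunction in a completion of $\cC$.

\runin{Related work}
The closest work is \cite{JFR}, whose Question~1.6 suggests passing to presheaves and cutting down. Hopf algebras attached to retracts in higher dimensions belong to the field-theoretic programme announced in \cite[Ex.~1.1]{JFR}, and we claim no priority for the expectation that something like Theorem~\ref{thm:A} should hold. That iterated endomorphisms of a unit form an $\EE_k$-algebra, and that module categories reverse this, is familiar from \cite[\S4.8.5]{HA}.

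The completion of a $2$-category under Kleisli objects is due to Lack and Street \cite{LS}. Proposition~\ref{prop:key}(2) is a form of Street's theorem \cite{Street}, with $\infty$-categorical versions in \cite{Haugseng,HeineMonads}; we prove the form we need. For ordinary categories, the correspondence between bimonads and monoidal structures on their algebras is due to Moerdijk and McCrudden \cite{Moerdijk,McCrudden}. Its Hopf refinement, which underlies the case $k=q$ of Proposition~\ref{prop:hopf}, is due to Brugui\`eres, Lack and Virelizier \cite[\S2]{BLV}. Lemma~\ref{lem:doctrinal} is a form of Kelly's doctrinal adjunction \cite{Kelly}, and \S\ref{subsec:free} uses a higher version of Lack's icons \cite{Lack}. For ordinary monoidal categories, results like Proposition~\ref{prop:adjoint} appear in \cite{Delpeuch,CSV}; our proof adapts the gluing argument of Freyd and Lafont from categorical logic.

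\runin{Questions}
We leave two problems open.

\begin{question}
Can $\cT$ be chosen so that Theorem~\ref{thm:B} holds with the extra requirement that $g_{q-1}$ be a right adjoint?
\end{question}

\begin{question}
For $n\geq3$, which pointed functors from $\Mnd^{\owedge n}$ to an $(\infty,n+1)$-category extend to $\Adj^{\owedge n}$, after an enlargement of the target that preserves $\Omega^n$?
\end{question}

\section{Kleisli objects}

This section collects the facts about monads on which the main construction rests.

\subsection{Preliminaries}

From now on a \emph{$k$-category} is an $(\infty,k)$-category. A \emph{higher category} is an $(\infty,\infty)$-category, or equivalently a category enriched in higher categories \cite[\S2.5]{JFR}. We enlarge the universe when necessary.

We use the notation of \cite{JFR}. The underlying $k$-category is $\iota_k$, the $k$-localization is $L_k$, and $\theta_1$ is the walking arrow. The lax tensor and smash products are $\otimes$ and $\owedge$. The right adjoints of $A\times-$, $A\otimes-$ and $-\otimes A$ are $\Fun(A,-)$, $\Funlax(A,-)$ and $\Funoplax(A,-)$, and a subscript $*$ denotes the pointed versions. The walking adjunction $\Adj$ has generators $l:0\to1$ and $r:1\to0$. It is pointed at $0$, and $\Mnd$ is its full subcategory on $0$.

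An $\EE_0$-monoidal category is a pointed one. The loop functor $\Omega$, from $\EE_k$-monoidal to $\EE_{k+1}$-monoidal higher categories, has a fully faithful left adjoint $\rB$ \cite[\S6.3]{GH}. We number the monoidal directions of $\Omega^k\cC$ by $1,\dots,k$, in the order in which looping creates them.

We quote the following results.\footnote{The papers \cite{AGH,HHLN} write the factors of $\otimes$ in the opposite order. As in \cite{JFR}, we identify their Gray product of $2$-categories with $L_2(-\otimes-)$; see \cite{LR} on the comparison of models.}
\begin{enumerate}
\item[(P1)] Restriction along $l$, respectively $r$, identifies $\Map(\Adj,\cE)$ with the subspace of left, respectively right, adjoints in $\Map(\theta_1,\cE)$ \cite{RV}. Hence a morphism in a limit of higher categories is a right adjoint exactly when all its components are. For a $2$-category $\cE$, the same restrictions identify $\Funoplax(\Adj,\cE)$ and $\Funlax(\Adj,\cE)$ with the full subcategories of $\Fun(\theta_1,\cE)$ on the left and on the right adjoints \cite[Prop.~3.3, Ex.~3.4]{JFR}.

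\item[(P2)] For $2$-categories $A$ and $B$, the functor $L_2(A\otimes B)\to A\times B$ is the localization at the $2$-cells $a\otimes b$, where $a,b$ are $1$-morphisms \cite[\S2.8]{AGH}.

\item[(P3)] A morphism of $\Fun(\theta_1,\cE)$ is a commuting square. It has a left (or right) adjoint if and only if its two components do and the resulting mate is invertible \cite[Thm.~B]{AGH}. We then call the square \emph{adjointable}. In particular, the naturality square of a natural transformation at an adjoint morphism is adjointable. Also, $r$ identifies $\iota_1\Fun(\Adj,\cE)$ with the subcategory of $\iota_1\Fun(\theta_1,\cE)$ of right adjoints and adjointable squares.

\item[(P4)] Let $\Cat_1$ be the $2$-category of $1$-categories, and $K$ a $1$-category. Then $\Funlax(K,\Cat_1)$ is naturally the full sub-$2$-category of $(\Cat_1)_{/K}$ on the coCartesian fibrations. Strong transformations correspond to functors preserving coCartesian edges \cite[Thm.~E]{HHLN}.

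\item[(P5)] An adjunction $\Adj\to\Cat_1$ is right Kan extended from $\Mnd$ if and only if its right adjoint $U$ is \emph{monadic}: $U$ is conservative, and $U$-split simplicial objects have colimits which $U$ preserves. Every object is then the colimit of its bar resolution \cite[\S\S6--7]{RV}.

\item[(P6)] Let $\cP(\cE)=\Fun(\cE^{1\text{-}\op},\Cat_{(\infty,\infty)})$ be the category of enriched presheaves. The functor $\cP$ is symmetric monoidal with values in presentable $\Cat_{(\infty,\infty)}$-modules, and the Yoneda embedding $\cE\to\cP(\cE)$ is a fully faithful monoidal natural transformation \cite{Hinich}, \cite[\S5]{HeineWeighted}, \cite[\S8]{RZ}. Thus $\cP$ is lax symmetric monoidal as a functor to higher categories. Each $\cP(\phi)$ has a right adjoint, as does $\cP(\cE)\times\cP(\cE')\to\cP(\cE\times\cE')$ in each variable.
\end{enumerate}
We write $\cP^\dagger(\cE)=\cP(\cE^{1\text{-}\op})^{1\text{-}\op}$. It satisfies (P6) with left adjoints in place of right adjoints.

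\subsection{The monad of a left adjoint}

The functor $\Omega$ is a pointed oplax internal hom, so it commutes with $\Funlax_*(Z,-)$. Together with \cite[Cor.~3.34]{JFR}, this gives an equivalence
\begin{equation}\label{eq:curry}
\Map_*(Z\owedge\Mnd,\cC)\simeq\Alg\bigl(\iota_1\Funlax_*(Z,\Omega\cC)\bigr)^\simeq,
\end{equation}
natural in the pointed higher categories $Z$ and $\cC$. For a pointed $2$-category $\cE$, the cases $Z=[j]_+$ identify $\iota_1\Funoplax_*(\Mnd,\cE)$ with $\Alg(\Omega\cE)$.

For a pointed higher category $\cE$, let $\Lad(\cE)\subseteq(\iota_1\cE)_{1/}$ and $\Rad(\cE)\subseteq(\iota_1\cE)_{/1}$ be the full subcategories of left and of right adjoints. By (P1), $\Lad(\cE)\simeq\iota_1\Funoplax_*(\Adj,\iota_2\cE)$. Restriction to $\Mnd$ defines the first of the following functors, and reversing $1$-morphisms defines the second:
\[\mu:\Lad(\cE)\to\Alg(\iota_1\Omega\cE),\quad f\mapsto f^Rf,\qquad\qquad
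\mu^\dagger:\Rad(\cE)\to\Alg(\iota_1\Omega\cE)^\op,\quad g\mapsto gg^L.\]
For a morphism $c:f_0\to f_1$, the map $\mu(c)$ is the mate $f_0^R\Rightarrow f_1^Rc$ whiskered with $f_0$. Both $\mu$ and $\mu^\dagger$ are natural transformations between product-preserving functors of $\cE$. They are therefore $\EE_k$-monoidal when $\cE$ is.

\begin{definition}
A left adjoint $f:x\to y$ in $\cE$ is \emph{Kleisli} if its adjunction $\Adj\to\iota_2\cE$ is the pointwise left Kan extension of its restriction to $\Mnd$. By (P5), this means that precomposition $\iota_1\cE(y,e)\to\iota_1\cE(x,e)$ is monadic for every $e$. A right adjoint is \emph{Eilenberg--Moore} if it is Kleisli in $\cE^{1\text{-}\op}$.
\end{definition}

\begin{lemma}\label{lem:surjective}
A left adjoint in $\Cat_{(\infty,\infty)}$, in $\Cat_1$ or in $(\Cat_1)_{/K}$ is Kleisli if and only if it is essentially surjective.
\end{lemma}
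\begin{proof}
Weighted colimits exist in these categories, and in the slice they are computed in $\Cat_1$. So it suffices to treat the first two. Let $N$ be a Kleisli adjunction. Replacing $N(1)$ by the full essential image of $N(l)$ gives a subfunctor $N'\subseteq N$ with the same monad. The universal property of $N$ provides a section of the inclusion, so $N'=N$.

Conversely, let $N(l)$ be essentially surjective and put $T=N(rl)$. The comparison functor from the Kleisli object of $T$ to $N(1)$ is essentially surjective. It is fully faithful because, on both sides, the hom from the image of $u$ to the image of $v$ is $N(0)(u,Tv)$.
\end{proof}

\begin{prop}\label{prop:key}\leavevmode
\begin{enumerate}
\item For every pointed $1$-category $K$, the functor $L_2(K\owedge\Mnd)\to L_2(K\owedge\Adj)$ is fully faithful.
\item If every monad in a pointed $2$-category $\cE$ comes from a Kleisli adjunction, then $\mu$ has a fully faithful left adjoint $\kappa$, whose image consists of the Kleisli morphisms.
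\end{enumerate}
\end{prop}
\begin{proof}
We first describe strong transformations of functors $K\otimes Y\to\cE$, for a $2$-category $Y$. The $1$-morphisms of $K\otimes Y$ are composites of $1$-morphisms from the two factors. A modification is invertible when its components are \cite[Lem.~2.18]{JFR}. Applying (P2) to $K\otimes Y\otimes[j]$ and to $[j]\otimes K\otimes Y$ therefore gives wide subcategory inclusions
\begin{equation}\label{eq:wide}
\iota_1\Fun(Y,\Funlax(K,\cE))\ \supseteq\ \iota_1\Fun(K\otimes Y,\cE)\ \subseteq\ \iota_1\Fun(K,\Funoplax(Y,\cE)).
\end{equation}
In both cases the image consists of the transformations with strong components.

Call a functor out of $K\otimes\Adj$ or $K\owedge\Adj$ \emph{Kleisli} if its restriction to $\{x\}\otimes\Adj$ is Kleisli for every $x\in K$. Write $j:Z\to Z'$ for the functor in (1).

\emph{Step 1. The restriction $j^*:\iota_1\Fun(Z',\Cat_1)\to\iota_1\Fun(Z,\Cat_1)$ has a fully faithful left adjoint, with image the Kleisli functors.}

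We begin with $\otimes$ in place of $\owedge$. By (P4) and \eqref{eq:wide}, we are considering functors from $\Mnd$ or $\Adj$ to $(\Cat_1)_{/K}$ whose values are coCartesian fibrations, and transformations whose components preserve coCartesian edges. Left Kan extension along $\Mnd\to\Adj$ in $(\Cat_1)_{/K}$ is fully faithful. By Lemma~\ref{lem:surjective}, its image consists of the $N$ with $N(l)$ essentially surjective, which is a fibrewise condition.

A left adjoint over $K$ preserves coCartesian edges. Hence, for such an $N$, if $N(0)$ is a coCartesian fibration then so is $N(1)$, and every coCartesian edge of $N(1)$ is isomorphic to the image of one in $N(0)$. Consequently a transformation out of $N$ preserves coCartesian edges at $1$ as soon as it does at $0$. The Kan extension adjunction thus restricts to the subcategories in question.

Now $K\owedge Y=(K\otimes Y)\sqcup_{K\sqcup_*Y}*$. So $j^*$ is a limit of identity functors and of the restriction functors just treated, for $K$ and for the point. The transition functors preserve the images of the left adjoints, since an identity adjunction is Kleisli. The left adjoints therefore pass to the limit, proving the claim.

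\emph{Step 2.} This left adjoint sends $Z(z,-)$ to $Z'(jz,-)$. Its unit is invertible, which proves (1). Moreover each $Z'(jz,-)$ is Kleisli. That is, for $x\in K$ the weight $Z'(j-,(x,1))$ is the Kleisli object of a monad on the representable weight $Z(-,(x,0))$. Weighted colimits are cocontinuous in the weight. So for $\cE$ as in (2), every $N:Z\to\cE$ has a pointwise left Kan extension $j_!N$, which is Kleisli and restricts to $N$. By uniqueness of Kleisli objects, the counit $j_!j^*N'\to N'$ is invertible exactly when $N'$ is Kleisli.

\emph{Step 3.} Take $K=\Alg(\Omega\cE)_+$ and the tautological $N$. Then $j_!N$ is a functor $\kappa:\Alg(\Omega\cE)\to\Lad(\cE)$ with Kleisli values, and $\mu\kappa\simeq\id$. Next take $K=\Lad(\cE)_+$ and the tautological $N'$. Both $j_!j^*N'$ and $\kappa\mu$ are Kleisli extensions of $j^*N'$, so they agree. By \eqref{eq:wide}, the counit is a natural transformation $\kappa\mu\to\id$. It is inverted by $\mu$, and it is invertible exactly at the Kleisli morphisms. These facts give (2), by the dual of \cite[Prop.~5.2.7.4]{HTT}.
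\end{proof}

\begin{corollary}\label{cor:monoidal}
Let $\cE=\cP(\cE_0)$, where $\cE_0$ is an $\EE_k$-monoidal higher category.
\begin{enumerate}
\item A left adjoint in $\cE$ is Kleisli if and only if it is pointwise essentially surjective.
\item The Kleisli morphisms form a full $\EE_k$-monoidal subcategory of $\Lad(\cE)$, on which $\mu$ is an $\EE_k$-monoidal equivalence.
\item The counit $\kappa\mu\to\id$ is a transformation of $\EE_k$-monoidal functors.
\end{enumerate}
\end{corollary}
\begin{proof}
Weighted colimits in $\cE$ exist and are pointwise, so (1) follows from Lemma~\ref{lem:surjective}. In particular, Kleisli morphisms are closed under composition. Tensoring with an object preserves them, since it has a right adjoint by (P6). Hence $f\otimes f'=(f\otimes\id)(\id\otimes f')$ is Kleisli if $f$ and $f'$ are. With Proposition~\ref{prop:key} this gives (2).

The inclusion of the Kleisli morphisms is monoidal. Its right adjoint $\kappa\mu$ is therefore lax monoidal, with monoidal counit \cite[Cor.~7.3.2.7]{HA}. The lax structure maps are morphisms between Kleisli morphisms which $\mu$ inverts, so they are invertible.
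\end{proof}

\subsection{Lifting adjoints}

\begin{lemma}\label{lem:doctrinal}
Let $U:\cX\to\cY$ be a functor of higher categories with left adjoint $V$ and counit $\epsilon$. If a $1$-morphism $a$ of $\cX$ is a right adjoint, then $Ua$ is a right adjoint and the naturality square $U\epsilon_a:UVUa\to Ua$ is adjointable. The converse holds if $\iota_1\Fun(J,U)$ is monadic for $J=\theta_1$ and $J=\Adj$.
\end{lemma}
\begin{proof}
The first claim is part of (P3). For the converse, consider the bar resolution $B_i=(VU)^{i+1}a$ in $\iota_1\Fun(\theta_1,\cX)$. Each $B_i$ is the image of $Ua$ under a functor, so it is a right adjoint. The innermost face maps are images of $U\epsilon_a$ under functors. All other face and degeneracy maps are naturality squares, at $Ua$, of transformations between functors out of $\cY$. So all of them are adjointable, and by (P3) the simplicial object $B_\bullet$ lifts to $\iota_1\Fun(\Adj,\cX)$.

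The augmentation and the extra degeneracies of $UB_\bullet$ are adjointable for the same reasons. The lift is therefore $U$-split, and has a colimit $N:\Adj\to\cX$ preserved by $U$. The comparison map $a\simeq\operatorname{colim}B_\bullet\to N(r)$ is inverted by $U$, because split colimits are absolute. By conservativity it is invertible, so $a$ is a right adjoint.
\end{proof}

\section{The main construction}

We construct $H$ one looping at a time in \S\ref{subsec:loop}, follow the Hopf axiom through the loopings in \S\ref{subsec:hopf}, and invert the construction in \S\ref{subsec:equiv}.

\subsection{Looping a model}\label{subsec:loop}

For $0\leq k\leq n$ and an $\EE_k$-monoidal $1$-category $\cD$, define the category of \emph{models of level $k$} by
\[\Mod_k(\cD):=\begin{cases}\Ret(\Alg^k(\cD)),&k\leq q,\\ \coAlg^q(\Alg^{k-q}(\cD)),&k>q.\end{cases}\]
Exponents denote iteration, and the innermost operation uses the last monoidal direction. Models of level $0$ are retracts. By Dunn additivity, those of level $k\leq q$ are augmented $\EE_k$-algebras, and those of level $n$ are $(p,q)$-bialgebras. A model in a higher category means one in its underlying $1$-category.

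The trivial model $1$ is a zero object of $\Mod_k(\cD)$. Every model $Z$ thus has an underlying retract, whose two maps we call its \emph{unit} and \emph{counit}. Since $\Mod_k$ commutes with limits and with $\Fun(\theta_1,-)$, we also have
\[\Mod_k(\cD_{1/})\simeq\Mod_k(\cD)\simeq\Mod_k(\cD_{/1}).\]

\begin{construction}\label{cons:loop}
Let $k<n$ and let $\cE$ be an $\EE_k$-monoidal higher category. For $k\neq q$, call a model in $\cE$ \emph{loopable} if its unit is a left adjoint. The loopable models form the full subcategory $\Mod_k(\Lad(\cE))$. Applying $\Mod_k$ to $\mu$ gives
\[\lambda:\Mod_k(\Lad(\cE))\to\Mod_k(\Alg(\iota_1\Omega\cE))=\Mod_{k+1}(\iota_1\Omega\cE).\]
For $k=q$, call a model \emph{loopable} if its counit is a right adjoint. Applying $\Mod_q$ to $\mu^\dagger$ gives
\[\lambda:\Mod_q(\Rad(\cE))\to\Mod_q(\Alg(\iota_1\Omega\cE)^\op)\simeq\Mod_{q+1}(\iota_1\Omega\cE)^\op.\]
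The last equivalence holds because $\coAlg^q(\Alg(\iota_1\Omega\cE))$ is pointed at a zero object, and so is equivalent to its own category of retracts.
\end{construction}

On underlying retracts, $\lambda$ is the passage from $R_k$ to $R_{k+1}$ in the introduction. Taking $\cE=\Omega^k\cC$ for $k=0,\dots,n-1$, we set $H(R):=\lambda^nR$ whenever all these loopings are defined.

\begin{definition}
Put $\cP_k=\cP$ for $k\neq q$, and $\cP_q=\cP^\dagger$. Let $\cE_0$ be $\EE_k$-monoidal. A model of level $k$ in $\cP_k(\cE_0)$ is \emph{canonical} if its unit is Kleisli ($k\neq q$), or its counit is Eilenberg--Moore ($k=q$).
\end{definition}

Applying $\Mod_k$ to Corollary~\ref{cor:monoidal} or its dual gives:

\begin{lemma}\label{lem:canonical}
The functor $\lambda$ restricts to an equivalence from canonical models in $\cP_k(\cE_0)$ to $\Mod_{k+1}(\iota_1\Omega\cE_0)$, or to its opposite if $k=q$. Every loopable model in $\cP_k(\cE_0)$ receives a morphism from a canonical one which $\lambda$ inverts. For $k=q$ the morphism goes the other way. \qed
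\end{lemma}

\subsection{The Hopf axiom}\label{subsec:hopf}

Only the directions $q$ and $q+1$ enter the Hopf axiom. We write them as $\otimes$ and $\circ$. Let $T$ be a model of level $k>q$, with comultiplication $\Delta$ in direction $q$ and multiplication $m_T$ in direction $q+1$. It is \emph{coHopf} if the \emph{coshear map}
\begin{equation}\label{eq:coshear}
T\circ T\xrightarrow{\ \Delta\circ T\ }(T\otimes T)\circ T\simeq T\otimes(T\circ T)\xrightarrow{\ T\otimes m_T\ }T\otimes T
\end{equation}
is invertible. This is the image of the universal shear map of \cite{JFR}, so the condition agrees with theirs \cite[Lem.~3.63, Def.~4.4, Rem.~4.5]{JFR}.

Let $A$ be a model of level $q$, with counit $F:A\to1$ and multiplication $m$ in direction $q$. As $F$ is multiplicative, there is a commuting square
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
A\otimes A\ar[r,"F\otimes A"]\ar[d,"m"']&A\ar[d,"F"]\\
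A\ar[r,"F"']&1.
\end{tikzcd}
\end{equation}
If $F$ has a left adjoint $L$, the left adjoints of the horizontal arrows give a mate
\[\chi:L\circ F\Rightarrow m\circ(L\otimes A).\]

\begin{definition}
A model of level $k$ satisfies \emph{condition $(h_k)$} in the following cases.
\begin{itemize}
\item For $k<q-1$: always.
\item For $k=q-1$: its unit $f$ is a left adjoint, and the mate $a:f^R\Rightarrow g$ to its counit is a right adjoint.
\item For $k=q$: its counit is a right adjoint, and $\chi$ is invertible.
\item For $k>q$: it is coHopf.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:square}
Let $(f,g,\alpha)$ be a retract in $\cE$ with $f:1\to X$ a left adjoint, and let $a:f^R\Rightarrow g$ be the mate of $\alpha$. Let $U:\cE(X,1)\to\cE(1,1)$ be precomposition with $f$. It has a left adjoint $V$, precomposition with $f^R$, with counit $\epsilon$. The square $U\epsilon_a$ is isomorphic to the square \eqref{eq:square} of $A=f^Rf$.
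\end{lemma}
\begin{proof}
Identify $gf$ with $1$ by $\alpha$. Then $Ua=F$, $UVUa=F\otimes A$ and $U\epsilon_{f^R}=m$. So the two squares have the same top and left edges, and both end at $1$. It suffices to show that $1$ is a terminal object in the universal example.

The retract is a morphism $f\to\id_1$ of $\Lad(\cE)$. It is thus a pointed functor $L_2(\theta_1^r\owedge\Adj)\to\cE$, where $\theta_1^r$ is the arrow pointed at its target. By Proposition~\ref{prop:key}(1) and \eqref{eq:curry}, the loop category $\cM$ of $L_2(\theta_1^r\owedge\Adj)$ is the free monoidal $1$-category on an algebra in $\cM_{/1}$. The monoidal projection $\cM_{/1}\to\cM$ induces an equivalence on slices over the unit. By freeness it therefore has a monoidal section $s$. For $x\in\cM$, the space $\Map(x,1)$ is a retract of $\Map(sx,s1)$. The latter is contractible because $s1$, the unit of $\cM_{/1}$, is terminal.
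\end{proof}

\begin{prop}\label{prop:hopf}
Let $Z$ be a loopable model of level $k$ in $\cE$, where $q-1\leq k<n$. If $Z$ satisfies $(h_k)$, then $\lambda Z$ satisfies $(h_{k+1})$. The converse holds if $\cE=\cP_k(\cE_0)$ and $Z$ is canonical.
\end{prop}
\begin{proof}
\emph{The case $k=q-1$.} By Lemma~\ref{lem:square}, $(h_q)$ for $\lambda Z$ says that $Ua$ is a right adjoint and $U\epsilon_a$ is adjointable. So both claims follow from Lemma~\ref{lem:doctrinal}, once we check its monadicity hypothesis for canonical $Z$. The category $\cP(\cE_0)$ has cotensors $1^J$, and $\iota_1\Fun(J,U)$ is the precomposition functor $\iota_1\cE(X,1^J)\to\iota_1\cE(1,1^J)$. This is monadic because $f$ is Kleisli.

\emph{The case $k=q$.} Write $Z=A$, and let $e:L\circ F\Rightarrow\id_A$ be the counit of $L\dashv F$. Then $T=\lambda A$ is $F\circ L$, with $m_T=F\circ e\circ L$. Its comultiplication $\mu^\dagger(m)$ is $F\circ L_2$, where $L_2:L\Rightarrow m\circ(L\otimes L)$ is the mate of $F\circ m\simeq F\otimes F$. Since $F\otimes F=F\circ(F\otimes A)$, this mate can be taken in two stages, the first of which is $\chi$. Undoing the second stage writes $\chi$ as
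\[L\circ F\xrightarrow{\ L_2\circ F\ }m\circ(L\otimes A)\circ L\circ F\xrightarrow{\ m\circ(L\otimes A)\circ e\ }m\circ(L\otimes A).\]
Whiskering with $F$ and $L$, and using $F\circ m\simeq F\otimes F$, identifies $F\circ\chi\circ L$ with \eqref{eq:coshear}. This proves the first claim.

Conversely, suppose that $F\circ\chi\circ L$ is invertible. The source and target of $F\circ\chi$ are $T\circ F$ and $(T\otimes1)\circ F$. The bar resolution $(L\circ F)^{\bullet+1}\Rightarrow\id_A$ splits after composing with $F$. It therefore becomes a colimit diagram after composing with either of these two morphisms. Thus $F\circ\chi$ is the colimit of the invertible maps $F\circ\chi\circ(L\circ F)^{i+1}$, and is invertible. If $F$ is Eilenberg--Moore, composition with $F$ is conservative, so $\chi$ is invertible.

\emph{The case $k>q$.} Regard $Z$ as a model in $\Lad(\cE)$. The coshear map is preserved by $\EE_k$-monoidal functors. The forgetful functors $\Lad(\cE)\to\iota_1\cE$ and $\Alg(\iota_1\Omega\cE)\to\iota_1\Omega\cE$ are conservative. So $Z$ is coHopf if and only if its coshear map in $\Lad(\cE)$ is invertible, and $\lambda Z$ is coHopf if and only if $\mu$ inverts that map. This proves the first claim. For canonical $Z$ the source and target of the map are Kleisli, and Corollary~\ref{cor:monoidal}(2) gives the converse.
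\end{proof}

\begin{corollary}\label{cor:A}
For every pointed higher category $\cC$, the construction $H=\lambda^n$ is a functor $\Ret_{p,q}(\cC)^\op\to\coHopf_{p,q}(\iota_1\Omega^n\cC)$, natural in $\cC$.
\end{corollary}
\begin{proof}
Condition [ii] is $(h_{q-1})$ for $\lambda^{q-1}R$. By Proposition~\ref{prop:hopf}, $\lambda^qR$ satisfies $(h_q)$, and in particular is loopable. The other loopings exist by [i], and the same proposition gives $(h_{q+1}),\dots,(h_n)$. Exactly one of the loopings is contravariant.
\end{proof}

\subsection{The equivalence}\label{subsec:equiv}

\begin{construction}
Let $\cB$ be an $\EE_n$-monoidal $1$-category. We define $\EE_k$-monoidal higher categories $\cT_k$ by descending induction, starting from $\cT_n=\cB$. For $k<n$, let
\[\cT_k\subseteq\cP_k(\rB\cT_{k+1})\]
be the full subcategory on those $X$ that admit a Kleisli morphism $1\to X$ (if $k\neq q$), or an Eilenberg--Moore morphism $X\to1$ (if $k=q$). Put $\cT=\cT_0$.
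\end{construction}

By Corollary~\ref{cor:monoidal}, $\cT_k$ is an $\EE_k$-monoidal subcategory. By the Yoneda lemma, $\Omega\cT_k\simeq\cT_{k+1}$ as $\EE_{k+1}$-monoidal categories. Hence $\Omega^k\cT\simeq\cT_k$, and in particular $\Omega^n\cT\simeq\cB$. If $\cB$ is $\EE_{n+m}$-monoidal, the same construction makes $\cT_k$ an $\EE_{k+m}$-monoidal category.

Suppose $\cT_{k+1}$ is a $d$-category. The presheaves defining $\cT_k$ take values in Kleisli objects of monads on $\cT_{k+1}$. These are $d$-categories, because their homs are homs of $\cT_{k+1}$. So $\cT_k$ is a $(d+1)$-category, and $\cT$ is an $(n+1)$-category.

\begin{lemma}\label{lem:finite}
For $1\leq k\leq n$, an object of $\cT_k$ with a one-sided tensor inverse is invertible.
\end{lemma}
\begin{proof}
For $k\geq2$ this follows from the braiding. Let $k=1$. We treat $q\neq1$; the case $q=1$ is dual. Suppose $X\otimes X'\simeq1$, and choose Kleisli morphisms $u:1\to X$ and $u':1\to X'$. Then $u\otimes u'$ is a Kleisli endomorphism of $1$. By Corollary~\ref{cor:monoidal}(1) it has a right inverse in $\Omega\cT_1=\cT_2$. So it is invertible, by the case $k=2$.

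Hence the unit of the algebra $\mu(u)\otimes\mu(u')$ is invertible. By the braiding of $\cT_2$, so is the unit of $\mu(u')\otimes\mu(u)$. Since $\mu$ is conservative on Kleisli morphisms, $u'\otimes u:1\to X'\otimes X$ is invertible.
\end{proof}

\begin{lemma}\label{lem:allcanonical}
For $k<n$, every model of level $k$ in $\cT_k$ is canonical.
\end{lemma}
\begin{proof}
Let $k\neq q$; the remaining case is dual. Let $1\xrightarrow{f}X\xrightarrow{g}1$ be the underlying retract, and choose a Kleisli morphism $u:1\to X$. By Corollary~\ref{cor:monoidal}(1), composition with $u$ is an essentially surjective functor $\cT_k(1,1)\to\cT_k(1,X)$. So $f\simeq uv$ for some $v\in\cT_{k+1}$. Then $(gu)v\simeq\id_1$, and $v$ is invertible by Lemma~\ref{lem:finite}. Hence $f$ is Kleisli.
\end{proof}

\begin{theorem}\label{thm:equivalence}
The construction $H$ is defined on every retract in $\cT$, and is an equivalence $\Ret(\cT)^\op\simeq\BiAlg_{p,q}(\cB)$. A retract $R$ in $\cT$ is $(p,q)$-adjunctible if and only if $H(R)$ is coHopf.
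\end{theorem}
\begin{proof}
Every canonical model in $\cP_k(\rB\cT_{k+1})$ lies in $\cT_k$, by definition. With Lemma~\ref{lem:allcanonical}, this identifies $\Mod_k(\iota_1\cT_k)$ with the category of canonical models. By Lemma~\ref{lem:canonical}, each $\lambda$ is then everywhere defined and is an equivalence, contravariant for $k=q$. Their composite is the asserted equivalence.

In particular, [i] holds for every $R$. So $R$ is $(p,q)$-adjunctible if and only if $\lambda^{q-1}R$ satisfies $(h_{q-1})$. All the models $\lambda^kR$ with $k<n$ are canonical. By Proposition~\ref{prop:hopf}, the condition is therefore equivalent to $(h_n)$ for $H(R)$.
\end{proof}

\section{Generalizations and special cases}

We now replace $\cT$ by an arbitrary ambient category, and then return to the setting of \cite{JFR}.

\subsection{Freely adjoining a retract}\label{subsec:free}

\begin{lemma}\label{lem:sandwich}
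Let $\cA\xrightarrow{i}\cA'\xrightarrow{\rho}\cX\xrightarrow{\sigma}\cX'$ and $y:\cA'\to\cX'$ be functors of higher categories, with $\rho i$ and $y$ fully faithful. Suppose there is a natural transformation between $\sigma\rho$ and $y$, in either direction, which is invertible at the objects $iu$. Then $i$ is fully faithful.
\end{lemma}
\begin{proof}
Consider $\cA(u,v)\to\cA'(iu,iv)\to\cX(\rho iu,\rho iv)\to\cX'(\sigma\rho iu,\sigma\rho iv)$. The first two maps compose to an equivalence. By naturality, the last two compose to a map equivalent to the one induced by $y$, which is an equivalence. By two-out-of-six, all three maps are equivalences.
\end{proof}

A lax symmetric monoidal endofunctor $\Phi$ of higher categories induces another one by change of enrichment \cite[\S5.7]{GH}. Iterating $k$ times, we \emph{apply $\Phi$ at depth $k$}. This replaces each $k$-fold hom $\cA$ by $\Phi(\cA)$, and the $\EE_k$-monoidal category $\Omega^k\cC$ by $\Phi(\Omega^k\cC)$. Monoidal transformations between such functors $\Phi$ induce transformations at every depth.

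For a pointed higher category $\cC$, let $M_k(\cC)$ be the space of models of level $k$ in $\Omega^k\cC$. For $k<n$, let $S_k(\cC)\subseteq M_k(\cC)$ consist of the loopable models satisfying $(h_k)$. The functor $M_k$ is accessible and preserves limits, so it is corepresentable. So is $S_k$, since it is cut out by requiring certain cells to be adjoints or isomorphisms. We may therefore freely adjoin lifts along $\lambda:S_k\to M_{k+1}$, by forming pushouts.

\begin{prop}\label{prop:deloop}
Let $T\in M_{k+1}(\cC)$ satisfy $(h_{k+1})$. Let $i:\cC\to\cC'$ freely adjoin a model $Z\in S_k(\cC')$ and an isomorphism $\lambda Z\simeq iT$. Then $i$ is an equivalence on $(k+1)$-fold homs.
\end{prop}
\begin{proof}
We treat $k\neq q$; for $k=q$, reverse the $(k+1)$-morphisms in the argument. Apply $\cP_k$ at depth $k$ to obtain a commuting square
\[\begin{tikzcd}
\cC\ar[r,"i"]\ar[d,"y"']&\cC'\ar[d,"y'"]\\
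\widehat\cC\ar[r,"\widehat\imath"']&\widehat\cC'.
\end{tikzcd}\]
The functors $y$ and $y'$ are fully faithful on $k$-fold homs. We write $T$ also for its images in these categories.

By Lemma~\ref{lem:canonical}, $T$ has a canonical lift in $\Omega^k\widehat\cC=\cP(\Omega^k\cC)$. This lift satisfies $(h_k)$, by Proposition~\ref{prop:hopf} if $k\geq q-1$ and vacuously otherwise. It therefore defines $\rho:\cC'\to\widehat\cC$ with $\rho i\simeq y$. The lift classified by $\widehat\imath\rho$ is again canonical, because $\Omega^k\widehat\imath$ has a right adjoint and so preserves Kleisli morphisms.

Put $\cE=\Omega^k\widehat\cC'$ and $Z_1=y'Z$. Lemma~\ref{lem:canonical} gives a morphism $c:Z_0\to Z_1$ with $Z_0$ canonical and $\lambda c$ invertible. As above, $Z_0$ satisfies $(h_k)$. Let $\cD$ be the result of applying $\Fun(\theta_1,-)$ at depth $k$ to $\widehat\cC'$. It has two evaluations $\ev_0,\ev_1:\cD\to\widehat\cC'$, with a common section $\delta$ given by constant diagrams. We regard $c$ as a model in $\Omega^k\cD=\Fun(\theta_1,\cE)$.

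We claim that $c\in S_k(\cD)$. Let $f_0,f_1$ be the units of $Z_0,Z_1$. By (P3), $c$ is loopable if the mate $f_0^R\Rightarrow f_1^Rc$ is invertible. Whiskering this mate with $f_0$ gives $\mu(c)$, which is invertible. Precomposition with the Kleisli morphism $f_0$ is conservative, so the mate is invertible. For $k\geq q$, what remains of $(h_k)$ is the invertibility of a cell, which can be checked at both ends. For $k=q-1$, it asks that a morphism in a hom of $\Fun(\theta_1,\cE)$ be a right adjoint. Such a hom is a pullback $\cE(x_0,y_0)\times_{\cE(x_0,y_1)}\cE(x_1,y_1)$, so by (P1) this too can be checked at both ends. The claim follows.

The constant functor $\cE\to\Fun(\theta_1,\cE)$ is fully faithful. So $\delta$ and $\ev_1$ induce inverse equivalences on $M_{k+1}$. The given isomorphism $\lambda Z_1\simeq T$ thus lifts uniquely to an isomorphism between $\delta T$ and the looping of the model $c$. We obtain a functor $\tau:\cC'\to\cD$ with $\tau i\simeq\delta y'i$, and with $\ev_1\tau\simeq y'$ under $\cC$. The functor $\ev_0\tau$ classifies a canonical lift of $T$. By Lemma~\ref{lem:canonical} the space of canonical lifts is contractible, so $\ev_0\tau\simeq\widehat\imath\rho$ under $\cC$.

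Now fix a $k$-fold hom $\cA$ of $\cC$, and let $\cA'$ be the corresponding one of $\cC'$. On $\cA'$, the functor $\tau$ is a natural transformation $\widehat\imath\rho\to y'$ which is invertible at the objects coming from $\cA$. By Lemma~\ref{lem:sandwich}, $\cA\to\cA'$ is fully faithful.
\end{proof}

\begin{theorem}\label{thm:free}
For $T\in\coHopf_{p,q}(\iota_1\Omega^n\cC)$, the functor $\cC\to\cC\langle T\rangle$ is an equivalence on $n$-fold homs.
\end{theorem}
\begin{proof}
Put $Z_n=T$. By Proposition~\ref{prop:hopf}, a $(p,q)$-adjunctible retract $R$ with an isomorphism $H(R)\simeq T$ is the same as a sequence of models $Z_k\in S_k$, for $0\leq k<n$, with isomorphisms $\lambda Z_k\simeq Z_{k+1}$. So $\cC\langle T\rangle$ is obtained by adjoining $Z_{n-1},\dots,Z_0$ in turn. Proposition~\ref{prop:deloop} applies at each step. As $k+1\leq n$, an equivalence on $(k+1)$-fold homs is an equivalence on $n$-fold homs.
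\end{proof}

\begin{corollary}\label{cor:walking}
Let $\cW_{p,q}$ corepresent $(p,q)$-adjunctible retracts, and let $\cH_{p,q}$ be the free $\EE_n$-monoidal $1$-category on a coHopf $(p,q)$-bialgebra. Then $H$ induces an equivalence $\cH_{p,q}\simeq\Omega^n\cW_{p,q}$.
\end{corollary}
\begin{proof}
The category $\cH_{p,q}$ exists for the same reasons as the object corepresenting $S_k$. Let $T$ be its universal model. Then $\rB^n\cH_{p,q}$ corepresents the space of coHopf $(p,q)$-bialgebras in $\iota_1\Omega^n(-)$. By Corollary~\ref{cor:A}, $(\rB^n\cH_{p,q})\langle T\rangle$ has the universal property of $\cW_{p,q}$. Apply Theorem~\ref{thm:free}.
\end{proof}

\subsection{The case \texorpdfstring{$p=q=1$}{p=q=1}}

Let $\cC$ be a pointed $3$-category. In \cite[Cors.~3.20, 3.47, 3.50]{JFR}, an adjunctible retract is identified with a pointed functor $\Psi:\Adj\owedge\Adj\to\cC$. Its bialgebra is the restriction of $\Psi$ to $\Mnd\owedge\Mnd$. Taking $Z=\Mnd$ in \eqref{eq:curry} identifies the space of their bialgebras with the space of our $(1,1)$-bialgebras.

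\begin{prop}\label{prop:compare}
For an adjunctible retract $R$ in the sense of \cite{JFR}, their bialgebra is $H(R)$.
\end{prop}
\begin{proof}
Let $\theta_1^l$ be the arrow pointed at its source. The retract $R$ is the restriction of $\Psi$ to $\theta_1^r\owedge\theta_1^l$. By (P1) it has at most one extension to $\theta_1^r\owedge\Adj$. The restriction of $\Psi$ to $\theta_1^r\owedge\Adj$ is therefore the morphism $f\to\id_1$ of $\Lad(\cC)$, and its restriction to $\theta_1^r\owedge\Mnd$ is the augmented algebra $\lambda R$.

By \eqref{eq:curry} and (P1), the restriction of $\Psi$ to $\Adj\owedge\Mnd$ is then $\lambda R$, regarded as an algebra in $\Rad(\Omega\cC)$. By naturality of \eqref{eq:curry} in $Z$, restricting further to $\Mnd\owedge\Mnd$ applies $\mu^\dagger$. The result is $\lambda^2R$.
\end{proof}

It remains to restore the left adjoint of $g$.

\begin{prop}\label{prop:adjoint}
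Let $i:\cC\to\cC'$ freely adjoin left adjoints to a set of $1$-morphisms of a higher category. Then $i$ is an equivalence on $2$-fold homs.
\end{prop}
\begin{proof}
Fix $x\in\cC$. Applying $\cP^\dagger$ at depth $1$ gives functors $M=\cP^\dagger\cC(x,-)$ on $\cC$ and $N=\cP^\dagger\cC'(ix,-)$ on $\cC'$, and a natural transformation $t:M\to Ni$. For $b\in\cC$, let $G(b)$ be the comma category of triples $(Q,P,\phi)$ with $Q\in N(ib)$, $P\in M(b)$ and $\phi:Q\to tP$. This is a functor on $\cC$. The hom from $(Q,P,\phi)$ to $(Q',P',\phi')$ is
\[N(ib)(Q,Q')\times_{N(ib)(Q,tP')}M(b)(P,P').\]

Let $u$ be any $1$-morphism of $\cC$. By (P6), $M(u)$ and $N(iu)$ have left adjoints $\ell_M$ and $\ell_N$. The formula for homs shows that $G(u)$ has the left adjoint
\[(Q,P,\phi)\longmapsto\bigl(\ell_NQ,\ \ell_MP,\ \ell_NQ\to\ell_NtP\to t\ell_MP\bigr),\]
where the last arrow is the mate of the naturality of $t$. Its unit is the pair of units, so the naturality squares of the projection $G\to Ni$ are adjointable. By (P1) and (P3), this projection extends to a transformation $G'\to N$ of functors on $\cC'$.

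The Yoneda embeddings give an object $(\id_{ix},\id_x,\id)$ of $G(x)$, and hence a transformation $s:\cC'(ix,-)\to G'$. By the Yoneda lemma, its composite with $G'\to N$ is the Yoneda embedding $y'$. For $b\in\cC$, let $\rho$ be the composite $\cC'(ix,ib)\to G(b)\to M(b)$. The Yoneda lemma on $\cC$ shows that $\rho i$ is the Yoneda embedding of $\cC(x,b)$. The third component of $s$ is a natural transformation $y'\to t\rho$. It is invertible at each $iu$, because $s(iu)=G(u)(\id_{ix},\id_x,\id)$. By Lemma~\ref{lem:sandwich}, $\cC(x,b)\to\cC'(ix,ib)$ is fully faithful.
\end{proof}

\begin{corollary}\label{cor:twosided}
For every braided monoidal $1$-category $\cB$ there is a pointed $3$-category $\cC$ with $\Omega^2\cC\simeq\cB$ in which every coHopf algebra of $\cB$ comes from an adjunctible retract in the sense of \cite{JFR}. Moreover, for $q=1$ and every $p$, Theorem~\ref{thm:C} remains true if $g$ is also required to be a right adjoint.
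\end{corollary}
\begin{proof}
Take $\cT$ for $p=q=1$, and adjoin a left adjoint to the retraction $g$ of every $(1,1)$-adjunctible retract. The result is a pushout of $3$-categories, hence a $3$-category. The first claim follows from Theorem~\ref{thm:equivalence} and Propositions~\ref{prop:compare} and~\ref{prop:adjoint}. For the second, apply Proposition~\ref{prop:adjoint} to the morphism $g$ of $\cC\langle T\rangle$.
\end{proof}

\end{document}
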